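\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\LARGE\bf Large deviations of energy transfers through conformal interfaces\\[1mm] and Casimir energies of chiral networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large deviations of energy transfers between two $1+1$ dimensional conformal field theories at different temperatures are known for a transparent junction and for junctions of free fields. We determine them for interacting conformal interfaces. We work with axioms of compact unitary boundary conformal field theory, and verify these for the interfaces defined by two splittings of the energy-momentum tensor of a unitary rational chiral theory. We prove that the generating function of the full counting statistics, collected over one round-trip time $t$, is exactly a ratio of partition functions of a chiral network with four edges, and that this network has a unique ground state. As a result, the energy current obeys a large deviation principle on the whole real line when $t\to+\infty$. The rate function is real analytic and is the Legendre transform of a Casimir energy. We also show to which order the formula of Bernard and Doyon remains valid in the presence of reflection.
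\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the fluctuations of the energy that crosses an impurity placed between two $1+1$ dimensional unitary conformal field theories (CFTs). Without an impurity, their long-time statistics was found by Bernard and Doyon \cite{BD} and depends on the theory only through its central charge. Gaw\c{e}dzki and Koz{\l}owski expressed the finite-time statistics through conformal welding \cite{GK}. They then derived the Bernard--Doyon expression rigorously, for the characteristic function, from the asymptotics of a non-local Riemann--Hilbert problem \cite{KG}.

An impurity that reflects part of the energy puts the problem out of reach of welding, since the incoming and outgoing energy-momentum tensors no longer close into Virasoro algebras. We show that the statistics is nevertheless governed by an explicit self-adjoint operator acting in the crossed channel. The analysis of this operator is our main technical result, Theorem \ref{thm:main}. The large deviation principle, Theorem \ref{thm:ldp}, follows from it.

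\subsection{Conformal interfaces and chiral networks}

Two wires, carrying CFTs with central charges $c_1,c_2>0$, meet at the interface. There are four chiral channels, labelled by $e\in\{1,2,\bar1,\bar2\}$. The channel $j$ comes in from wire $j$, the channel $\bar j$ goes out into it, and $c_{\bar j}=c_j$.

After folding, the interface is a boundary condition. Consider a cylinder of circumference $t$ and height $\pi$ with this condition at both ends. In the direct channel, it is described by a boundary state. In the crossed channel, it is described by a Hilbert space attached to a segment. We unfold that segment into the circle $\R/2\pi\mathbb Z$. Its ends become the points $0$ and $\pi$, and the four channels live on the arcs
\[
K_1=K_2=\,]0,\pi[\,,\qquad K_{\bar1}=K_{\bar2}=\,]-\pi,0[\,.
\]
To Virasoro generators $L_n$ with central charge $c$ we associate $T(y)=\frac1{2\pi}\sum_n e^{iny}(L_n-\frac c{24}\delta_{n,0})$ and $T(f)=\int f(y)T(y)\,dy$, so that
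\begin{equation}\label{eq:vir}
i[T(f),T(g)]=T(fg'-f'g)+\frac{c}{24\pi}\int f'''g\,.
\end{equation}

\begin{defin}\label{def}
A \emph{conformal interface} consists of the following data.

\smallskip\noindent
(A) \emph{Boundary state.} There are countably many weights $m(h)\ge0$, $h=(h_e)\in[0,\infty[^4$. They vanish unless $h_1+h_2=h_{\bar1}+h_{\bar2}$, and $\sum_h m(h)e^{-s\sum_eh_e}<\infty$ for all $s>0$. The number $m(h)$ is the squared norm of the component of the boundary state with conformal weights $h$. We put
\begin{equation}\label{eq:Z}
P_e(h)=\frac{2\pi}{t}\Big(h_e-\frac{c_e}{24}\Big),\qquad
Z_t(\ell)=\sum_h m(h)\,e^{-\sum_e\ell_eP_e(h)} .
\end{equation}

\noindent
(B) \emph{Crossed channel.} A Hilbert space $\cH$ carries a unitary Virasoro representation $T$ with central charge $c_1+c_2$, such that $L_0\geq0$, $\ker L_0=\mathbb C\Omega$ and $\tr e^{-sL_0}<\infty$ for $s>0$. Put $H_0=T(1)$, $N=1+L_0$ and $\cD=\bigcap_kD(N^k)$. For $f\in C_c^\infty(K_e)$ there are operators $T_e(f)$ on $\cD$, linear in $f$, symmetric for real $f$ and bounded below for $f\ge0$. The maps $f\mapsto N^kT_e(f)N^{-k-1}$, $k\in\mathbb Z$, are continuous in the operator norm. Each $T_e$ obeys \eqref{eq:vir} with $c=c_e$, different $T_e$ commute, and
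\[
i[H_0,T_e(f)]=T_e(f'),\qquad T_1+T_2=T\ \text{ on }K_1,\qquad T_{\bar1}+T_{\bar2}=T\ \text{ on }K_{\bar1}.
\]

\noindent
(C) \emph{Vacuum sectors.} Let $\cH_{\rm vac}$ be the product of the vacuum Virasoro modules with central charges $c_1,c_2$, and let $\Theta_1,\Theta_2$ be their tensors on the whole circle. There are isometries $W,\bar W:\cH_{\rm vac}\to\cH$ that map the vacuum to $\Omega$ and intertwine $\Theta_1+\Theta_2$ with $T$. Moreover, $W$ intertwines $\Theta_j$ with $T_j$ on $K_j$, and $\bar W$ intertwines $\Theta_j$ with $T_{\bar j}$ on $K_{\bar j}$.

\smallskip\noindent
(D) \emph{Locality.} There are von Neumann algebras $\cC(I)$, indexed by the open intervals $I\Subset\,]-\pi,\pi[$, increasing in $I$ and M\"obius covariant, for which $\Omega$ is cyclic and separating. If $0\in I$ and $f$ is real, then $e^{iT_e(f)}$ lies in $\cC(I)$ when $\supp f\subset I$, and in $\cC(I)'$ when $\supp f\cap\overline I=\emptyset$. The modular conjugation $J$ of $(\cC(I_0),\Omega)$, where $I_0=\,]-\frac\pi2,\frac\pi2[$, satisfies $JT_e(f)J=T_e(\check f)$ for real $f$, with $\check f(y)=f(\pi-y)$.

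\smallskip\noindent
(E) \emph{Cardy's condition.} Let $t>0$, $n\ge0$, and let $f_k\in C_c^\infty(K_{e_k})$, $1\le k\le n$, have unit integrals and pairwise disjoint supports. With $A_k=T_{e_k}(f_k)$,
\begin{multline}\label{eq:cardy}
(-1)^n\sum_{\sigma\in\mathfrak S_n}\ \int\limits_{0<x_1<\dots<x_n<t}\!\!\!
\tr\Big[e^{-(t-x_n)H_0}A_{\sigma(n)}e^{-(x_n-x_{n-1})H_0}\cdots A_{\sigma(1)}e^{-x_1H_0}\Big]d^nx\\
=\sum_hm(h)\,P_{e_1}(h)\cdots P_{e_n}(h)\,e^{-\pi\sum_eP_e(h)}.
\end{multline}
\end{defin}

These are usual requirements on a simple boundary condition of a compact unitary CFT; see \cite{Cardy,LR}. Condition (E) says that correlation functions of energy-momentum tensors at \emph{distinct} points agree in the two channels. We need this only after integration around the cylinder. The sign comes from rotating a field of spin two by a right angle.

Let $l_j\in\cH_{\rm vac}$ be the vector created from the vacuum by the mode $L_{-2}$ of $\Theta_j$, and put $c_{j\bar k}=2\langle Wl_j,\bar Wl_k\rangle$. Since $W(l_1+l_2)=\bar W(l_1+l_2)$, one has
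\begin{equation}\label{eq:clr}
\sum_kc_{j\bar k}=c_j,\qquad\sum_jc_{j\bar k}=c_k,\qquad\text{hence}\qquad c_{1\bar2}=c_{2\bar1}=:c_{LR}.
\end{equation}
This is the transmission coefficient of \cite{QRW,MPR}. It is real by Lemma \ref{lem:transfer}.

\begin{prop}\label{prop:voa}
Let $V$ be a simple unitary vertex operator algebra which is rational, $C_2$-cofinite and strongly local in the sense of \cite{CKLW}. Assume that its irreducible modules $M_0=V,M_1,\dots$ are unitary, and let $S$ be its modular matrix. Let
\[
\omega=\omega_1+\omega_2=\omega_{\bar1}+\omega_{\bar2}
\]
be two splittings of the conformal vector, each into the conformal vectors of two commuting unitary subalgebras with central charges $c_1,c_2$. Let $\Pi$ and $\bar\Pi$ be the joint spectral projections of the zero modes of the first and of the second splitting. Then the weights
\begin{equation}\label{eq:mvoa}
m(h)=\sum_iS_{0i}\,\tr_{M_i}\big(\Pi_{h_1,h_2}\,\bar\Pi_{h_{\bar1},h_{\bar2}}\big)
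\end{equation}
and the completion $\cH$ of $V$ define a conformal interface.
\end{prop}

The proof is given in Appendix \ref{app:voa}. As an example, take three copies of the $su(2)$ current algebra at level one. Let $\omega_1$ be the Sugawara vector of $J^{(1)}+J^{(2)}$ and $\omega_{\bar1}$ that of $J^{(2)}+J^{(3)}$. Then $c_1=c_2=3/2$ and $c_{LR}=15/16$. Any two Ising vectors of the Moonshine module give another example, with no currents at all.

A \emph{velocity profile} is a family $v=(v_e)$ of smooth positive functions on the arcs $K_e$, equal to $1$ near their ends. Its \emph{lengths} and its \emph{network Hamiltonian} are
\begin{equation}\label{eq:H}
\ell_e(v)=\int_{K_e}\frac{dy}{v_e},\qquad
H[v]=H_0+\sum_e\Big\{T_e(v_e-1)+\frac{c_e}{48\pi}\int_{K_e}\frac{v_e'^2}{v_e}\,dy\Big\}.
\end{equation}
This operator describes a directed graph with two vertices, at which the interface sits, and four edges of lengths $\ell_e$.

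By (A), $Z_t$ is invariant under the shifts $\ell\mapsto\ell+s(1,1,-1,-1)$. It is therefore finite on the cone
\[
\mathcal L=\{\ell\in\R^4:\ \ell_j+\ell_{\bar k}>0\ \text{ for }j,k=1,2\},
\]
each point of which can be shifted into $]0,\infty[^4$.

\begin{theorem}\label{thm:main}
The following holds for every conformal interface.
\begin{itemize}
\item[(i)] $H[v]$ is essentially self-adjoint on $\cD$, is bounded below, and
\begin{equation}\label{eq:dual}
Z_t\big(\ell(v)\big)=\tr e^{-tH[v]}\qquad\text{for all }t>0 .
\end{equation}
\item[(ii)] The lowest eigenvalue of $H[v]$ is simple. It defines a shift-invariant real analytic function $E(\ell)$ on $\mathcal L$, homogeneous of degree $-1$. Every point of $\mathcal L$ has a complex neighbourhood on which, for some $\eta>0$ and uniformly as $t\to+\infty$,
\begin{equation}\label{eq:asym}
Z_t(\ell)=e^{-tE(\ell)}\big(1+{\rm O}(e^{-\eta t})\big).
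\end{equation}
\item[(iii)] There is a real analytic function $R$ on $\mathcal L$ such that
\begin{equation}\label{eq:univ}
E(\ell)=-\frac\pi{12}\sum_{j,k=1}^2\frac{c_{j\bar k}}{\ell_j+\ell_{\bar k}}-(\ell_1-\ell_2)^2(\ell_{\bar1}-\ell_{\bar2})^2R(\ell).
\end{equation}
\item[(iv)] If $c_{LR}>0$, there is $\kappa>0$ such that, on $\mathcal L$,
\[
E(\ell)\le-\kappa\big/\min(\ell_1+\ell_{\bar2},\,\ell_2+\ell_{\bar1}).
\]
\end{itemize}
\end{theorem}

\subsection{Large deviation principle for the energy transfers through an interface}

Let each wire have length $t/2$ and a reflecting far end, the velocity being set to one. Prepare the wires at inverse temperatures $\beta_1,\beta_2$ and measure their energies. Connect them for the round-trip time $t$, during which every excitation meets the interface once, and measure the energies again. The scattering amplitudes are the components of the boundary state \cite{CKLM}. Accordingly, the full counting statistics and the transferred energy are
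\begin{equation}\label{eq:fcs}
\mathbb P_t(h)=\frac{m(h)\,e^{-\beta_1P_1(h)-\beta_2P_2(h)}}{Z_t(\beta_1,\beta_2,0,0)},\qquad
\Delta E=P_1-P_{\bar1}=P_{\bar2}-P_2 .
\end{equation}
For the interfaces of Proposition \ref{prop:voa}, this is precisely the law of two successive projective measurements in the two-temperature Gibbs state, the superselection sectors being weighted by their quantum dimensions. For other interfaces, we take \eqref{eq:fcs} as the definition.

\begin{theorem}\label{thm:ldp}
Consider a conformal interface with $c_{LR}>0$ and let $\beta_1,\beta_2>0$. For $-\beta_2<\lambda<\beta_1$, put
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=-E(\beta_1-\lambda,\beta_2,\lambda,0)-\frac{\pi c_1}{12\beta_1}-\frac{\pi c_2}{12\beta_2}.
\end{equation}
\begin{itemize}
\item[(i)] In a complex neighbourhood of each such $\lambda$, one has $\mathbb E_t[e^{\lambda\Delta E}]=e^{t\Phi(\lambda)}(1+{\rm O}(e^{-\eta t}))$ uniformly, for some $\eta>0$.
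\item[(ii)] As $t\to+\infty$, $\Delta E/t$ satisfies the large deviation principle on $\R$ with speed $t$ and rate function
\[
\mathcal I(q)=\sup_{-\beta_2<\lambda<\beta_1}\{\lambda q-\Phi(\lambda)\}.
\]
The function $\mathcal I$ is real analytic and strictly convex, and $\mathcal I'$ maps $\R$ onto $]-\beta_2,\beta_1[$.
\item[(iii)] There is a function $r$, real analytic in $(\lambda,\beta_1,\beta_2)$, such that
\begin{equation}\label{eq:BD}
\Phi(\lambda)=\frac{\pi c_{LR}}{12}\Big(\frac1{\beta_1-\lambda}-\frac1{\beta_1}+\frac1{\beta_2+\lambda}-\frac1{\beta_2}\Big)+\lambda^2(\beta_1-\beta_2-\lambda)^2\,r .
\end{equation}
In particular, $\mathcal I$ vanishes only at $q_0=\frac{\pi c_{LR}}{12}(\beta_1^{-2}-\beta_2^{-2})$. Furthermore, $(\Delta E-tq_0)/\sqrt t$ converges in law to a centred Gaussian with variance $\Phi''(0)>0$.
\end{itemize}
\end{theorem}

The first term in \eqref{eq:BD} is the function of Bernard and Doyon, with $c$ replaced by $c_{LR}$. At equal temperatures, it gives the first three cumulants for every interface. Out of equilibrium, it gives the mean current exactly, and the noise up to ${\rm O}((\beta_1-\beta_2)^2)$. The second term cannot be dropped in general: already for free fermions, the formula of \cite{LL} is not linear in the transmission probability.

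Suppose that the interface is invariant under time reversal, meaning that $m$ is symmetric under $h_j\leftrightarrow h_{\bar j}$. Then $\Phi(\lambda)=\Phi(\beta_1-\beta_2-\lambda)$. This gives the fluctuation relation $\mathcal I(-q)-\mathcal I(q)=(\beta_2-\beta_1)q$, as well as
\[
\mathcal I(0)=E\big(\tfrac{\beta_1}2,\tfrac{\beta_2}2,\tfrac{\beta_1}2,\tfrac{\beta_2}2\big)+\frac{\pi c_1}{12\beta_1}+\frac{\pi c_2}{12\beta_2}.
\]
The first term on the right is the ordinary Casimir energy of a ring made of the two wires, with lengths $\beta_1/2$ and $\beta_2/2$. Such energies were computed for free fields in \cite{BBDO}.

Before this work, large deviation functions for partially reflecting conformal junctions were known for free fermions \cite{LL} and free bosons \cite{GT}. For interacting interfaces, the mean current was studied in \cite{BDV,MPR,BCP}, and recent work concerns bounds on $c_{LR}$ \cite{FKOT,GKOW}. We are not aware of an earlier large deviation principle for such interfaces, nor of formula \eqref{eq:Phi}. The idea that a chiral charge inserted in a trace turns into a deformation of the Hamiltonian in the crossed channel appears in \cite{Dij,DW}. The inhomogeneous Hamiltonians in \eqref{eq:H} are of the kind that defines the profile states of \cite{GK,KG}.

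\medskip\noindent{\bf Remark.} Two limitations should be stated. First, in our protocol the size of the reservoirs grows with the contact time, whereas \cite{KG} takes the infinite-volume limit first. We do not prove that the two protocols have the same generating function at long times. Second, Definition \ref{def} is meant to cover also interfaces of Kondo type, but we verify it only in the setting of Proposition \ref{prop:voa}.

\subsection{Outline of the paper}

Section \ref{sec:ham} studies the network Hamiltonians and shows that their spectrum depends only on the lengths. Section \ref{sec:dual} proves the duality \eqref{eq:dual}. Section \ref{sec:ground} establishes the uniqueness of the ground state, which excludes dynamical phase transitions. Section \ref{sec:cas} proves parts (iii) and (iv) of Theorem \ref{thm:main}, and Section \ref{sec:ldp} deduces Theorem \ref{thm:ldp}. Appendix \ref{app:voa} proves Proposition \ref{prop:voa}. Appendix \ref{app:trace} contains an auxiliary trace-norm bound.

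\subsection{Notations}

\begin{itemize}
\item Scalar products are antilinear in the first argument, and $\|\cdot\|_1$ is the trace norm.
\item Inequalities between unbounded operators hold in the sense of quadratic forms.
\item An essentially self-adjoint operator and its closure are denoted by the same symbol.
\item $C$ and $\delta$ stand for positive constants whose values may change.
\end{itemize}

\section{Network Hamiltonians}\label{sec:ham}

\subsection{General properties}

We first recall the case of a single loop. A unitary positive-energy Virasoro representation integrates to a projective representation $U$ of circle diffeomorphisms that preserves the smooth vectors, and
\begin{equation}\label{eq:diff}
U(\phi)T(y)U(\phi)^*=\phi'(y)^2\,T(\phi(y))-\frac c{24\pi}\,\mathcal S[\phi](y),
\end{equation}
where $\mathcal S$ is the Schwarzian derivative \cite{GW,FH}. For a smooth $v>0$ on the circle, put $\Lambda=\int dy/v$ and choose $\phi$ with $\phi'=2\pi/(\Lambda v)$. Then \eqref{eq:diff} gives
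\begin{equation}\label{eq:loop}
U(\phi)\Big(T(v)+\frac c{48\pi}\int\frac{v'^2}v\Big)U(\phi)^*=\frac{2\pi}\Lambda\Big(L_0-\frac c{24}\Big).
\end{equation}
If $f\ge0$ is smooth, then $f'^2\le2\|f''\|_\infty f$. Applying \eqref{eq:loop} to $v=f+\delta$ and letting $\delta\to0$, one finds that $T(f)$ is bounded below, as in \cite{FH}.

\begin{lemma}\label{lem:sa}
Every real linear combination of $H_0$ and of operators $T_e(f)$ with real $f$ is essentially self-adjoint on $\cD$. For every velocity profile,
\begin{equation}\label{eq:ell}
\delta N-C\le H[v]\le CN .
\end{equation}
Hence $H[v]$ has form domain $D(N^{1/2})$ and compact resolvent. Its eigenvectors belong to $D(N)$.
\end{lemma}

\begin{proof}
By (B) and interpolation, $f\mapsto N^{-1/2}T_e(f)N^{-1/2}$ is norm continuous. Since $i[N,T_e(f)]=T_e(f')$, any combination $A$ as in the statement satisfies $\|A\psi\|\le C\|N\psi\|$ and $\pm i[N,A]\le CN$. Nelson's commutator theorem \cite[Theorem X.37]{RS} gives the first claim. The upper bound in \eqref{eq:ell} is also clear.

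Take $0<\delta<\min_e\min v_e$. Let $u$ be a smooth function on the circle with $0\le u\le1-\delta$, equal to $1-\delta$ near $0$ and $\pi$, and supported where all the $v_e$ equal $1$. Then $f_e=v_e-\delta-u$ is non-negative and compactly supported in $K_e$, and
\[
H[v]=\delta H_0+T(u)+\sum_eT_e(f_e)+{\rm const}.
\]
All the terms after the first are bounded below. This proves \eqref{eq:ell}.

Write $H=H[v]$, let $H\psi=\nu\psi$, and put $\psi_s=e^{isL_0}\psi$. For small $s$, the operator $H_s=e^{isL_0}He^{-isL_0}$ is obtained by translating the functions $v_e$. Thus $\|N^{-1/2}(H_s-H)N^{-1/2}\|={\rm O}(s)$. In the dual of the form domain,
\[
(H+C)(\psi_s-\psi)=(\nu+C)(\psi_s-\psi)+(H-H_s)\psi_s .
\]
After applying $N^{-1/2}$, the right-hand side has norm ${\rm O}(s)$. By \eqref{eq:ell}, $\|N^{1/2}(\psi_s-\psi)\|={\rm O}(s)$, so that $\psi\in D(N^{3/2})$.
\end{proof}

Two consequences will be used repeatedly. First, Trotter's product formula holds for finite sums of the above operators \cite{Ch}. It holds for the unitary groups, and also for the semigroups when each summand is bounded below. Second, the relation \eqref{eq:vir} extends by continuity to $\psi,\psi'\in D(N)$: for real $g\in C_c^\infty(K_e)$,
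\begin{equation}\label{eq:comm}
i\langle H\psi,T_e(g)\psi'\rangle-i\langle T_e(g)\psi,H\psi'\rangle
=\Big\langle\psi,\Big(T_e(v_eg'-v_e'g)+\frac{c_e}{24\pi}\int v_e'''g\Big)\psi'\Big\rangle .
\end{equation}

\begin{lemma}\label{lem:hol}
Let $v^z$ depend holomorphically on $z\in\mathbb C^n$, with $v^z_e-1$ supported in a fixed compact subset of $K_e$, and let $v^0$ be a velocity profile. Near $z=0$, the operators $H[v^z]$ form a holomorphic family of type {\rm(B)} in the sense of Kato. For each $t>0$, the map $z\mapsto e^{-tH[v^z]}$ is holomorphic in the trace norm.
\end{lemma}

\begin{proof}
One has $\|N^{-1/2}(H[v^z]-H[v^0])N^{-1/2}\|={\rm O}(|z|)$. By \eqref{eq:ell}, the forms are closed and uniformly sectorial on $D(N^{1/2})$, and their real parts are at least $\delta N-C$. So the family is of type (B), and its semigroup is holomorphic in $z$ in the operator norm \cite[\S VII.4, \S IX.2]{Kato}. By Lemma \ref{lem:trace}, the trace norm of the semigroup is locally bounded. This implies holomorphy in the trace norm.
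\end{proof}

\subsection{Dependence on the velocity profile}

\begin{prop}\label{prop:gauge}
The spectrum of $H[v]$, with multiplicities, depends only on $\ell(v)$.
\end{prop}

\begin{proof}
Join two profiles with equal lengths by the path $v^s$ along which the functions $1/v_e^s$ are affine in $s$. The lengths are constant on this path. Denote the $s$-derivative by a dot and put
\[
g_e(y)=v_e(y)\int^y\frac{\dot v_e}{v_e^2}\,,
\]
the integral starting at the left end of $K_e$. Since $\dot\ell_e=0$, the function $g_e$ is compactly supported in $K_e$. It satisfies $\dot v_e=v_e^2(g_e/v_e)'=v_eg_e'-v_e'g_e$. Integrating by parts,
\[
\frac d{ds}\int\frac{v_e'^2}{v_e}=\int\Big(\frac{g_e}{v_e}\Big)'\big(v_e'^2-2v_ev_e''\big)=2\int v_e'''g_e .
\]
So $\dot H$ is the sum over $e$ of the operators on the right-hand side of \eqref{eq:comm}, with $g=g_e$. It follows that $\langle\psi,\dot H\psi\rangle=0$ for every eigenvector $\psi$.

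For a self-adjoint family of type (B) with compact resolvent, all the eigenvalues and a basis of normalised eigenvectors may be chosen analytic in $s$ \cite[Theorem VII.3.9, Remark VII.4.22]{Kato}. The derivative of each eigenvalue is $\langle\psi,\dot H\psi\rangle$, so it vanishes.
\end{proof}

\section{Channel duality}\label{sec:dual}

A direct expansion of $\tr e^{-tH[v]}$ around $v=1$ involves correlation functions at coinciding points, about which Cardy's condition says nothing. Proposition \ref{prop:gauge} removes this difficulty. It allows us to compute each derivative with respect to a length by deforming a different piece of the edge.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Proposition \ref{prop:gauge}, $\widetilde Z_t(\ell)=\tr e^{-tH[v]}$ is a well-defined function of $\ell=\ell(v)\in\,]0,\infty[^4$. Given $v$, choose non-zero $f_e\ge0$ in $C_c^\infty(K_e)$. The lengths of the profile $(v_e+z_ef_e)$ are local holomorphic coordinates in $z\in\mathbb C^4$. By Lemma \ref{lem:hol}, $\widetilde Z_t$ is therefore real analytic. So is $Z_t$. It is thus enough to show that their Taylor series agree at $\ell^0=(\pi,\pi,\pi,\pi)$.

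Fix $e_1,\dots,e_n$, with repetitions allowed, and real functions $f_k$ as in (E). Put
\[
v_e^z=1+\sum_{k:\,e_k=e}z_kf_k .
\]
The supports are disjoint. Hence $\ell_e(v^z)-\pi$ is a sum, over the $k$ with $e_k=e$, of functions of the single variable $z_k$, each equal to $-z_k+{\rm O}(z_k^2)$. Likewise, the scalar term in \eqref{eq:H} is a sum of functions of single variables, each ${\rm O}(z_k^2)$. Extracting the coefficient of $z_1\cdots z_n$ in $\widetilde Z_t(\ell(v^z))$ therefore gives
\begin{equation}\label{eq:coef}
(-1)^n\partial_{\ell_{e_1}}\!\cdots\partial_{\ell_{e_n}}\widetilde Z_t(\ell^0)
=\partial_{z_1}\cdots\partial_{z_n}\tr e^{-t(H_0+X)}\Big|_{z=0},\qquad X=\sum_kz_kT_{e_k}(f_k).
\end{equation}

For $\psi\in\cD$, Duhamel's formula reads
\[
e^{-t(H_0+X)}\psi=e^{-tH_0}\psi-\int_0^te^{-(t-x)(H_0+X)}Xe^{-xH_0}\psi\,dx .
\]
Since $X$ and $e^{-xH_0}$ preserve $\cD$, it may be iterated. After $n+1$ steps, the remainder is ${\rm O}(|z|^{n+1})$. This identifies the Taylor coefficients of the trace-norm holomorphic function $e^{-t(H_0+X)}$ with the terms of the Dyson series.

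The integrands of these terms are bounded in the trace norm. Indeed, one of the $n+1$ factors $e^{-sH_0}$ has $s\ge t/(n+1)$. By (B), that factor absorbs all the powers of $N$ produced by the $T_{e_k}(f_k)$. We may thus take the trace under the integral, and the right-hand side of \eqref{eq:coef} equals the left-hand side of \eqref{eq:cardy}. The right-hand side of \eqref{eq:cardy} is $(-1)^n\partial_{\ell_{e_1}}\!\cdots\partial_{\ell_{e_n}}Z_t(\ell^0)$. The Taylor series agree, which proves \eqref{eq:dual}.
\end{proof}

The partition functions, for all $t>0$, determine the spectrum with its multiplicities. Since $Z_t(a\ell)=Z_{t/a}(\ell)$, multiplying all the lengths by $a>0$ divides the spectrum by $a$. Shifting the lengths does not change it. Finally, $P_e\ge-\pi c_e/(12t)$ gives $Z_t(\ell')\le e^{C/t}Z_t(\ell)$ whenever $\ell'_e\ge\ell_e$ for all $e$. Letting $t\to+\infty$, we find that
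\begin{equation}\label{eq:mono}
\text{the lowest eigenvalue $E(\ell)$ is non-decreasing in each $\ell_e$.}
\end{equation}

\section{Uniqueness of the ground state}\label{sec:ground}

If two eigenvalues could cross at the bottom of the spectrum, $\Phi$ would have a corner and would not determine the large deviations. We exclude this by a Perron--Frobenius argument in a self-dual cone, in the spirit of \cite{Gross}.

By scaling, we may assume that $\ell_e<\pi$ for all $e$. By Proposition \ref{prop:gauge}, we may then take
\begin{equation}\label{eq:gauge}
v_e=1+f_e+\check f_e,\qquad 0\le f_e\in C_c^\infty(K_e\cap I_0),
\end{equation}
since every length in $]0,\pi[$ is obtained in this way. Put $H=H[v]$ and $\cN=\cC(I_0)$, and let $\Delta$ be the modular operator of $(\cN,\Omega)$.

\subsection{Positivity of the semigroup}

Let $\cP$ be the closure of $\{\Delta^{1/4}x\Omega:0\le x\in\cN\}$. We use the following facts about this natural cone \cite{Araki}.
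\begin{itemize}
\item $\cP$ is self-dual, and is preserved by $xJxJ$ for every $x\in\cN$.
\item Every $\xi$ with $J\xi=\xi$ can be written as $\xi_+-\xi_-$, where $\xi_\pm\in\cP$ have orthogonal supports in $\cN$. The vectors of $\cP$ are fixed by $J$.
\end{itemize}
The support of $\xi$ is the projection onto $\overline{\cN'\xi}$. It belongs to $\cN$.

\begin{lemma}\label{lem:pos}
For $s\ge0$, one has $e^{-sH}\cP\subset\cP$.
\end{lemma}

\begin{proof}
We first treat $L_0$, following \cite{BDL}. Write $L_0=\frac12(Q_++Q_-)$, with $Q_\pm=L_0\pm T(\sin y)$. Each $Q=Q_\pm$ is non-negative and annihilates $\Omega$. It generates a M\"obius flow that fixes one endpoint of $I_0$ and moves the other one monotonically. So there is a sign $\sigma$ such that $x_s=e^{i\sigma sQ}xe^{-i\sigma sQ}$ belongs to $\cN$ for $x\in\cN$ and $s\ge0$. Borchers' theorem \cite{Bor} then gives
\[
\Delta^{i\tau}x_s\Omega=\exp\big(i\sigma s\,e^{-2\pi\sigma\tau}Q\big)\,\Delta^{i\tau}x\Omega,\qquad\tau\in\R .
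\]
Both sides continue analytically to $-\frac12<\Im\tau<0$. At $\tau=-i/4$, we get $e^{-sQ}\Delta^{1/4}x\Omega=\Delta^{1/4}x_s\Omega$. Hence $e^{-sQ}$ preserves $\cP$. By Trotter's formula, so does $e^{-sH_0}$.

Next, $x_e=e^{-sT_e(f_e)}$ is bounded and belongs to $\cN$. By (D), $e^{-sT_e(f_e)}e^{-sT_e(\check f_e)}=x_eJx_eJ$, and this operator preserves $\cP$. Another application of Trotter's formula ends the proof.
\end{proof}

\subsection{A Reeh--Schlieder property}

\begin{lemma}\label{lem:rs}
Every eigenvector $\xi$ of $H$ has support $p=1$ in $\cN$.
\end{lemma}

\begin{proof}
We show first that $p$ commutes with $H$. Let $I\Supset I_0$. The supports of $f_e$ and $\check f_e$ stay away from $\pm\pi/2$. By (D), the unitaries generated by $T_e(f_e)$ and $T_e(\check f_e)$ therefore normalise $\cC(I_0+a)$ for all small $a$. The group $e^{isH_0}$ translates the interval. By Trotter's formula, $e^{-isH}\cN e^{isH}\subset\cC(I)$ for small $|s|$.

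Let $x\in\cC(I)'$ and $p\zeta=0$. For small $|s|$, we have $e^{isH}xe^{-isH}\in\cN'$. Since $\xi$ is an eigenvector, it follows that
\[
\langle\zeta,e^{isH}x\xi\rangle=0 .
\]
As $H$ is bounded below, this function of $s$ is the boundary value of a function analytic in the upper half-plane. So it vanishes for all $s$. By M\"obius covariance, the union of the algebras $\cC(I)'$ over $I\Supset I_0$ is strongly dense in $\cN'$. Hence $e^{isH}p\cH\subset p\cH$ for all $s$, and $p$ commutes with $H$.

Now let $\psi\in(1-p)\cH$ and $\psi'\in p\cH$ be eigenvectors of $H$, with eigenvalues $\nu$ and $\nu'$. Consider the distribution $u_e(g)=\langle\psi,T_e(g)\psi'\rangle$ on $K_e$. Since $\psi\perp\psi'$, equation \eqref{eq:comm} gives
\[
i(\nu-\nu')\,u_e(g)=u_e(v_eg'-v_e'g).
\]
This is a linear differential equation of first order for $u_e$. It is non-singular because $v_e>0$. By (D), $p$ commutes with $T_e(g)$ when $\supp g\subset K_e\setminus\overline{I_0}$. So $u_e$ vanishes on an open subinterval of $K_e$, and therefore on all of $K_e$. Definition \eqref{eq:H} now yields $\langle\psi,L_0\psi'\rangle=0$.

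The eigenvectors of $H$ span a form core for $L_0$, by \eqref{eq:ell}, and $p$ preserves the form domain. Hence $\langle L_0^{1/2}(1-p)\Omega,L_0^{1/2}p\Omega\rangle=0$. Together with $L_0\Omega=0$, this gives $L_0^{1/2}p\Omega=0$, so that $p\Omega\in\mathbb C\Omega$. As $\Omega$ is separating for $\cN$ and $p\neq0$, we conclude that $p=1$.
\end{proof}

\subsection{Long-time behaviour of the partition function}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Lemma \ref{lem:pos}, $e^{-H}$ commutes with $J$. So the space of ground states has an orthonormal basis of $J$-invariant vectors. Let $\xi=\xi_+-\xi_-$ be one of them. The vector $\xi_++\xi_-$ has the same norm as $\xi$. Its expectation of $e^{-H}$ exceeds that of $\xi$ by $4\langle\xi_+,e^{-H}\xi_-\rangle\ge0$. Hence it is also a ground state, and each of $\xi_\pm$ is either a ground state or zero. Their supports are orthogonal, so one of them vanishes by Lemma \ref{lem:rs}.

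Every $J$-invariant ground state thus lies in $\cP$ or in $-\cP$. Suppose that there were two orthonormal ones, which we may take in $\cP$. Their difference would be a $J$-invariant ground state whose scalar products with them have opposite signs. It would lie neither in $\cP$ nor in $-\cP$, a contradiction. So the lowest eigenvalue is simple.

Fix $\ell^*\in\,]0,\infty[^4$ and parametrise the nearby complex lengths by profiles, as in Section \ref{sec:dual}. The identity \eqref{eq:dual} extends to them by analyticity. Choose $\eta>0$ such that the second eigenvalue at $\ell^*$ exceeds $E(\ell^*)+2\eta$. We apply analytic perturbation theory to the uniformly sectorial family of Lemma \ref{lem:hol}. For $\ell$ near $\ell^*$, the spectrum in the half-plane $\Re\zeta\le E(\ell^*)+2\eta$ consists of one simple eigenvalue $E(\ell)$. It is holomorphic in $\ell$ and satisfies $|E(\ell)-E(\ell^*)|<\eta$.

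Let $\pi_\ell$ be its spectral projection. The Dunford integral gives $\|e^{-tH}(1-\pi_\ell)\|\le Ce^{-t(E(\ell^*)+2\eta)}$ for $t\ge1$, uniformly in $\ell$. Therefore
\[
\big|Z_t(\ell)-e^{-tE(\ell)}\big|\le\|e^{-H}\|_1\,\|e^{-(t-1)H}(1-\pi_\ell)\|\le Ce^{-t(E(\ell^*)+2\eta)} .
\]
This proves \eqref{eq:asym}. Homogeneity and shift invariance were obtained in Section \ref{sec:dual}, and the latter extends everything to $\mathcal L$.
\end{proof}

\section{Properties of the Casimir energy}\label{sec:cas}

\subsection{Compression to the vacuum sectors}

The following lemma is an operator form of the universality of energy transmission found in \cite{MPR}.

\begin{lemma}\label{lem:transfer}
The numbers $c_{j\bar k}$ are real. On the smooth vectors of $\cH_{\rm vac}$,
\[
W^*T_{\bar k}(f)W=\sum_j\frac{c_{j\bar k}}{c_j}\,\Theta_j(f),\qquad
\bar W^*T_j(f)\bar W=\sum_k\frac{c_{j\bar k}}{c_k}\,\Theta_k(f),
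\]
for $f\in C_c^\infty(K_{\bar k})$ and $f\in C_c^\infty(K_j)$, respectively.
\end{lemma}

\begin{proof}
Let $A$ be the difference of the two sides of the first identity. The operator $W^*\bar W$ fixes the vacuum and commutes with the total M\"obius generators. The weight-two subspace of $\cH_{\rm vac}$ has the orthogonal basis $l_1,l_2$, with $\|l_j\|^2=c_j/2$. Hence $W^*\bar Wl_k=\sum_j(c_{j\bar k}/c_j)\,l_j$. Apply powers of $L_{-1}$ to this relation, and use \eqref{eq:clr} for the scalar terms. This shows that $A$ annihilates the vacuum.

By (B) and (C), $A$ commutes with all $\Theta_j(g)$, $g\in C_c^\infty(K_1)$. By the Reeh--Schlieder theorem, the polynomials in these operators create a dense subspace from the vacuum. So $A$ vanishes on a dense subspace. Its adjoint is defined on all smooth vectors, so $A=0$. For real $f$, the left-hand side of the identity is symmetric, which shows that the $c_{j\bar k}$ are real. The second identity is proved in the same way.
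\end{proof}

\subsection{The universal part}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Take $v_{\bar1}=v_{\bar2}=1$, extend $v_1,v_2$ by $1$ to the whole circle, and put $\Lambda_j=\ell_j+\pi$. By (C), $W$ intertwines $H[v]$ with a sum of two commuting operators of the form \eqref{eq:loop}. So $H[v]$ has the eigenvector $W\psi$, where $\psi$ is the image of the vacuum under $U(\phi_1)^*\otimes U(\phi_2)^*$. The eigenvalue is
\[
E_*=-\sum_j\frac{\pi c_j}{12\Lambda_j}\,.
\]
One has $E_*=E$ at $\ell_1=\ell_2=\pi$. The set of $(\ell_1,\ell_2)$ where this equality holds is closed. It is also open, because the lowest eigenvalue is simple and isolated. So $E=E_*$ throughout, and $W\psi$ is the ground state.

On the lower arc, $\phi_j'=2\pi/\Lambda_j$ is constant. There, \eqref{eq:diff} gives $\langle\psi,\Theta_j(y)\psi\rangle=-\pi c_j/(12\Lambda_j^2)$. Now replace $v_{\bar k}$ by $1+zf$, with $\int f=1$. Then $\ell_{\bar k}=\pi-z+{\rm O}(z^2)$. First-order perturbation theory and Lemma \ref{lem:transfer} give
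\[
\frac{\partial E}{\partial\ell_{\bar k}}=-\langle W\psi,T_{\bar k}(f)W\psi\rangle=\sum_j\frac{\pi c_{j\bar k}}{12\Lambda_j^2}\,.
\]
In view of \eqref{eq:clr}, $E$ and the first term on the right of \eqref{eq:univ} thus have the same value and the same gradient when $\ell_{\bar1}=\ell_{\bar2}=\pi$. By homogeneity and shift invariance, this holds on the whole hyperplane $\ell_{\bar1}=\ell_{\bar2}$. The same argument with $\bar W$ applies to the hyperplane $\ell_1=\ell_2$. An analytic function that vanishes to second order on two coordinate hyperplanes is divisible by the product of the squares of those coordinates. This gives \eqref{eq:univ}.
\end{proof}

\subsection{Behaviour at the boundary of the cone}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
We use a trial state, with the limiting velocities
\[
v_1=v_{\bar1}=1+\sin y,\qquad v_2=v_{\bar2}=1-\sin y,
\]
each restricted to its own arc. They equal $1$ at the ends of the arcs. Their lengths are $\ell_1=\ell_{\bar2}=2$ and $\ell_2=\ell_{\bar1}=\infty$. Choose velocity profiles $v^{(n)}$ such that $(v^{(n)}_e)^{1/2}\to v_e^{1/2}$ in the Sobolev space $H^1(K_e)$. Their lengths converge to these values.

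Let $\psi$ be the sum of the vacuum of $\cH_{\rm vac}$ and of $\varepsilon l_1$, with $\varepsilon$ real. By Lemma \ref{lem:transfer},
\[
\lim_{n\to\infty}\langle W\psi,H[v^{(n)}]W\psi\rangle
=\sum_j\int_{-\pi}^\pi F_j(y)\langle\psi,\Theta_j(y)\psi\rangle\,dy+\|\psi\|^2\sum_e\frac{c_e}{48\pi}\int_{K_e}\frac{v_e'^2}{v_e}\,,
\]
where $F_j=v_j$ on the upper arc and $F_j=\sum_k(c_{j\bar k}/c_j)\,v_{\bar k}$ on the lower one. The right-hand side is a quadratic polynomial in $\varepsilon$. Its constant term is
\[
\sum_e\frac{c_e}{48\pi}\int_{K_e}\Big(\frac{v_e'^2}{v_e}-v_e\Big)=\frac{c_2-c_1}{24\pi}\int_{-\pi}^\pi\sin y\,dy=0 .
\]
The term linear in $\varepsilon$ of $\langle\psi,\Theta_1(y)\psi\rangle$ is $\frac{c_1}{2\pi}\varepsilon\cos2y$, and that of $\langle\psi,\Theta_2(y)\psi\rangle$ vanishes. Moreover,
\[
F_1(y)=1+\sin y-\frac{2c_{LR}}{c_1}\,\mathbf 1_{\{y<0\}}\sin y .
\]
The coefficient of $\varepsilon$ is therefore $\frac{c_{LR}}\pi\int_0^\pi\sin y\cos2y\,dy=-\frac{2c_{LR}}{3\pi}$. For small $\varepsilon>0$, the polynomial is negative. By the variational principle, there is $\kappa_0>0$ such that $E(\ell(v^{(n)}))\le-\kappa_0$ for all large $n$.

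By \eqref{eq:mono}, it follows that $E(1,a,a,1)\le-\kappa_0$ for every $a>0$. Any $\ell\in\mathcal L$ can be shifted so that $\ell_1=\ell_{\bar2}=d$, where $d=(\ell_1+\ell_{\bar2})/2$. Monotonicity and homogeneity then give $E(\ell)\le-\kappa_0/d$. Exchanging the two wires gives the analogous bound with $\ell_2+\ell_{\bar1}$.
\end{proof}

\section{Large deviation principle}\label{sec:ldp}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
By \eqref{eq:fcs},
\[
\mathbb E_t[e^{\lambda\Delta E}]=\frac{Z_t(\beta_1-\lambda,\beta_2,\lambda,0)}{Z_t(\beta_1,\beta_2,0,0)}\,.
\]
The argument of the numerator lies in $\mathcal L$ exactly when $-\beta_2<\lambda<\beta_1$. By \eqref{eq:univ} and \eqref{eq:clr}, $E(\beta_1,\beta_2,0,0)=-\sum_j\pi c_j/(12\beta_j)$. Part (i) now follows from \eqref{eq:asym}, and \eqref{eq:BD} follows from \eqref{eq:univ}.

The function $\Phi$ is analytic, and it is convex as a limit of convex functions. By Theorem \ref{thm:main} (iv), it tends to $+\infty$ at both ends of $]-\beta_2,\beta_1[$. So $\Phi'$ is unbounded in both directions. For $\lambda\ge\beta_1>\lambda'>0$, Jensen's inequality gives
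\[
\ln\mathbb E_t[e^{\lambda\Delta E}]\ge\frac\lambda{\lambda'}\ln\mathbb E_t[e^{\lambda'\Delta E}].
\]
Letting $t\to+\infty$ and then $\lambda'\to\beta_1$, we see that $t^{-1}\ln\mathbb E_t[e^{\lambda\Delta E}]\to+\infty$. The same holds for $\lambda\le-\beta_2$. The limiting logarithmic generating function thus exists on $\R$ and is lower semicontinuous. It is finite near $0$, differentiable on its domain and steep. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle with rate function $\mathcal I$.

It remains to show that $\Phi''>0$. Fix $\lambda$. Since $\Phi$ is analytic and not affine, there is a smallest $k\ge2$ with $\Phi^{(k)}(\lambda)\ne0$. Tilt $\mathbb P_t$ by $e^{\lambda\Delta E}$ and consider the random variable $t^{-1/k}(\Delta E-t\Phi'(\lambda))$. By (i), its moment generating function converges, locally uniformly in $z\in\mathbb C$, to
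\[
\exp\big(\Phi^{(k)}(\lambda)\,z^k/k!\big).
\]
This limit is then the moment generating function of a probability measure. If $k>2$, that measure has zero mean and zero variance, so its generating function is constant. This is a contradiction, and so $k=2$.

It follows that $\Phi'$ is an analytic diffeomorphism from $]-\beta_2,\beta_1[$ onto $\R$, with inverse $\mathcal I'$. This proves (ii). The unique zero of $\mathcal I$ is $\Phi'(0)$, which equals $q_0$ by \eqref{eq:BD}. The above convergence, taken at $\lambda=0$, is the central limit theorem.
\end{proof}

\section{Conclusion}

We have identified the long-time statistics of energy transfers through a conformal interface with the ground-state energy of a chiral network. The argument uses neither free fields nor integrability. Cardy's condition and diffeomorphism covariance give an exact transfer operator. Locality and modular theory show that its ground state is unique, and hence that the rate function is analytic. The formula of Bernard and Doyon corresponds to the case in which the network falls apart into closed loops. In general, \eqref{eq:Phi} is a variational formula: every trial state gives a lower bound on $\Phi$, and so an upper bound on the rate function.

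The two points raised in the Remark after Theorem \ref{thm:ldp} remain open. It would also be interesting to compute the remainder $R$ in closed form for an interacting interface.

\appendix

\section{Interfaces from vertex operator algebras}\label{app:voa}

We prove Proposition \ref{prop:voa}. Let $L_n^{(e)}$ be the modes of $\omega_e$. They form unitary Virasoro representations on every $M_i$, and $0\le L_0^{(e)}\le L_0$. The characters of the $M_i$ converge \cite{Zhu}. Unitarity implies that the modules $M_i$ with $i\neq0$ have positive lowest weight, so that $S_{0i}>0$ \cite{DJX}. The total $L_0$ commutes with both families of projections in \eqref{eq:mvoa}. This gives (A).

On $\cH$, let $T_e$ be the tensor with modes $L_n^{(e)}$, restricted to the arc $K_e$. The linear energy bounds for Virasoro representations \cite{GW}, the locality of vertex operators and the consequence of \eqref{eq:loop} noted above give (B). For (C), take the subalgebras generated by $\omega_1,\omega_2$ and by $\omega_{\bar1},\omega_{\bar2}$. For (D), take the conformal net associated with $V$ in \cite{CKLW}. By the Bisognano--Wichmann property proved there, its modular conjugation acts by the geometric reflection on Hermitian quasi-primary fields of weight two.

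To prove (E), put $X_e(z)=\sum_nL_n^{(e)}e^{-2\pi inz}-c_e/24$ and
\[
F_i(z_1,\dots,z_n;\tau)=\tr_{M_i}\Big[X_{e_1}(z_1)\cdots X_{e_n}(z_n)\,e^{2\pi i\tau(L_0-c/24)}\Big],\qquad c=c_1+c_2 .
\]
The vector $\omega_e-\frac{c_e}{24}\mathbf 1$ has weight two for Zhu's grading $L[0]$. We use the following form of Zhu's theorem \cite{Zhu,DLM}. The trace converges for $\Im z_1<\dots<\Im z_n<\Im z_1+\Im\tau$. It extends to a function that is elliptic in each $z_k$, has poles only at coinciding points of the torus, and is symmetric in the pairs $(e_k,z_k)$. This function satisfies
\begin{equation}\label{eq:zhu}
F_0\Big(\frac{z_1}\tau,\dots,\frac{z_n}\tau;-\frac1\tau\Big)=\tau^{2n}\sum_iS_{0i}\,F_i(z_1,\dots,z_n;\tau).
\end{equation}

Take $\tau=2\pi i/t$ and $z_k=(x_k-iy_k)/t$, with $0<x_k<t$ and $y_k\in\supp f_k$. The $y_k$ are distinct, so the points stay away from the poles. Multiply \eqref{eq:zhu} by $\prod_kf_k(y_k)$ and integrate over all $x_k$ and $y_k$.

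On the left-hand side, $X_e(z_k/\tau)=2\pi\,e^{x_kL_0}T_e(y_k)e^{-x_kL_0}$, and the trace converges when the $x_k$ decrease from left to right. We obtain $(2\pi)^n$ times the sum of integrals in \eqref{eq:cardy}.

On the right-hand side, the trace converges when the $y_k$ decrease from left to right. All the incoming fields then stand to the left of all the outgoing ones. The integral over $x_k$ turns $X_{e_k}$ into $\frac{t^2}{2\pi}P_{e_k}$, where $P_e=\frac{2\pi}t(L_0^{(e)}-\frac{c_e}{24})$. Furthermore, $e^{2\pi i\tau(L_0-c/24)}=e^{-\pi(P_1+P_2)}e^{-\pi(P_{\bar1}+P_{\bar2})}$, and this operator commutes with every $P_e$. Since $\tau^{2n}(t^2/2\pi)^n=(-2\pi)^n$, we obtain
\[
(-2\pi)^n\sum_hm(h)\,P_{e_1}(h)\cdots P_{e_n}(h)\,e^{-\pi\sum_eP_e(h)} .
\]
This is \eqref{eq:cardy}. \qed

\section{Auxiliary Lemma}\label{app:trace}

\begin{lemma}\label{lem:trace}
Let $A$ be the operator associated with a closed sectorial form on $D(N^{1/2})$ whose real part is at least $\delta N-C$. Then $\|e^{-tA}\|_1\le e^{Ct}\tr e^{-t\delta N}$ for all $t>0$.
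\end{lemma}

\begin{proof}
The operator $e^{-tA}$ maps $\cH$ into $D(N^{1/2})$, so it is compact. Let $s_1\ge s_2\ge\cdots$ be its singular values. Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\delta N-C$. Given orthonormal vectors $\psi_1,\dots,\psi_k$, let $\Gamma(t)$ be the Gram determinant of the vectors $e^{-tA}\psi_i$. Suppose that $t>0$ and $\Gamma(t)>0$, and let $u_1,\dots,u_k$ be an orthonormal basis of their span. Then, by the min-max principle,
\[
\frac{\Gamma'(t)}{\Gamma(t)}=-2\sum_{i=1}^k\Re\langle u_i,Au_i\rangle\le-2\sum_{i=1}^k\nu_i .
\]
Integrating and taking the supremum over the $\psi_i$, we get $\prod_{i\le k}s_i\le\prod_{i\le k}e^{-t\nu_i}$ for every $k$. Weak logarithmic majorisation implies weak majorisation. Hence $\sum_is_i\le\sum_ie^{-t\nu_i}$, which is the claim.
\end{proof}

\end{document}
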